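\documentclass[english]{amsart}
\usepackage{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\T}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Admissible domains and optimal decay]
{\bf Admissible domains and the optimal decay rate for the evolution by an eigenvalue of the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

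\begin{abstract}
We study the Dirichlet problem for
\[
u_t-\lambda_j(D^2u)=0\qquad\text{in }\Omega\times(0,+\infty),
\]
where $\Omega\subset\R^N$ is a bounded domain and $\lambda_j$ is the $j$-th eigenvalue. We give a necessary and sufficient condition on $\Omega$ for solvability with all continuous data. When $\partial\Omega$ is locally a continuous graph, the same condition characterizes the uniform convergence of the game of Blanc, Esteve and Rossi. We also show that the geometric condition of Blanc and Rossi, which had been stated to be necessary and sufficient for the stationary problem, is not sufficient for any $1<j<N$.

For boundary data independent of time, we prove that solutions approach the stationary solution like $\exp(-\pi^2t/(4R^2))$ or faster, where $R$ is the circumradius of $\Omega$. This exponent is optimal for every $j$ in every convex domain where the problem is well posed. As a by-product, the principal eigenvalue of $\lambda_N$ in a convex domain equals $\pi^2/(4R^2)$, which proves three conjectures of Parini, Rossi and Salort.
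\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain and let $1\le j\le N$. We deal with the problem
\begin{equation}\label{par}
\left\{\begin{array}{ll}
u_t-\lambda_j(D^2u)=0, & \text{in }\Omega\times(0,+\infty),\\
u=g, & \text{on }\partial\Omega\times(0,+\infty),\\
u(\cdot,0)=u_0, & \text{in }\Omega,
\end{array}\right.
\end{equation}
and with its stationary version
\begin{equation}\label{ell}
\left\{\begin{array}{ll}
\lambda_j(D^2z)=0, & \text{in }\Omega,\\
z=g, & \text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\lambda_1\le\dots\le\lambda_N$ are the ordered eigenvalues. The data are always continuous and compatible, and a \emph{solution} is a viscosity solution that is continuous up to the boundary. Throughout the paper we write
\[
k=\min\{j,\,N-j+1\}.
\]

Harvey and Lawson \cite{HL} solved \eqref{ell} in smooth domains under a strict curvature condition. Blanc and Rossi \cite{BR} considered nonsmooth domains and introduced a game for \eqref{ell}. Problem \eqref{par} was studied by Blanc, Esteve and Rossi \cite{BER}, whose results are our starting point. For related degenerate operators see \cite{AB,BGI1,BGI3}.

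The game in \cite{BER} is played as follows. With the token at $(x,t)$, the minimizing player selects a $j$-dimensional subspace $S$ and the maximizing player selects a unit vector $v\in S$. A fair coin then sends the token to one of the points $(x\pm\eps v,t-\eps^2/2)$. When the token exits $\Omega\times(0,+\infty)$, the payoff is the value of a continuous function $h:\R^{N+1}\to\R$ that extends the data. It is shown in \cite{BER} that the value $u^\eps$ of the game is the unique solution to
\begin{equation}\label{DPP}
u^\eps(x,t)=\inf_{\dim S=j}\ \sup_{v\in S,\,|v|=1}
\frac{u^\eps(x+\eps v,t-\frac{\eps^2}2)+u^\eps(x-\eps v,t-\frac{\eps^2}2)}{2},
\qquad x\in\Omega,\ t>0,
\end{equation}
with $u^\eps=h$ at all other points.

Two geometric conditions appear in \cite{BR,BER}. The first one is:
\begin{itemize}
\item[$(F_l)$] For every $y\in\partial\Omega$ there is $r>0$ such that, for every $\delta>0$, there are an $l$-dimensional subspace $E$, a unit vector $\nu$ and $\lambda,\theta>0$ with
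\[
\{x\in\Omega\cap B_r(y):\ \dist(x-y,E)<\lambda,\ \langle\nu,x-y\rangle<\theta\}\subset B_\delta(y).
\]
\end{itemize}
The main existence result, \cite[Theorem 1.1]{BER}, says that $u^\eps$ converges uniformly to a solution of \eqref{par} when $(F_j)$ and $(F_{N-j+1})$ hold. The second condition is weaker:
\begin{itemize}
\item[$(G_l)$] For every $y\in\partial\Omega$ and $r>0$ there is $\delta>0$ such that every $l$-dimensional affine subspace through a point of $\Omega\cap B_\delta(y)$ meets $\partial\Omega\cap B_r(y)$.
\end{itemize}
According to \cite[Theorem 1]{BR}, problem \eqref{ell} is solvable for every $g$ if and only if $(G_j)$ and $(G_{N-j+1})$ hold, that is, if and only if $(G_k)$ holds. One would thus expect $(G_k)$ to be the optimal hypothesis for \eqref{par} and for the game. It turns out that neither condition is the right one. We will use instead:
\begin{itemize}
\item[$(P)$] There is $\rho\in C(\ol\Omega)$ with $\rho=0$ on $\partial\Omega$ and $\lambda_k(D^2\rho)\ge1$ in $\Omega$ in the viscosity sense.
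\end{itemize}
This is a real counterpart of the $B$-regularity of Sibony \cite{Si}.

\begin{theorem}\label{thm.main}
For a bounded domain $\Omega$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ satisfies $(P)$.
\item[(b)] Every $y\in\partial\Omega$ has a local barrier: there are $r>0$ and $w\in C(\ol\Omega\cap\ol{B_r(y)})$ with $\lambda_k(D^2w)\ge0$ in $\Omega\cap B_r(y)$, $w(y)=0$ and $w<0$ elsewhere.
\item[(c)] Problem \eqref{ell} has a solution for every $g$.
\item[(d)] Problem \eqref{par} has a solution for every $g$ and $u_0$.
\end{enumerate}
If $\partial\Omega$ is locally the graph of a continuous function, they are also equivalent to:
\begin{enumerate}
\item[(e)] For every $h$, the values $u^\eps$ converge as $\eps\to0$ to a continuous function, uniformly in $\ol\Omega\times[0,T]$ for every $T>0$.
\end{enumerate}
The limit in {\rm(e)} is the unique solution to \eqref{par}.
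\end{theorem}

We call $\Omega$ \emph{admissible} if it satisfies $(P)$. Example \ref{ex.F} gives an admissible Lipschitz domain in which $(F_j)$ fails. For arbitrary boundaries, (e) follows from an exterior version of $(P)$, see Proposition \ref{prop.game} and Remark \ref{rem.slices}. A convex domain is admissible if and only if its boundary contains no $k$-dimensional disc, and for $j\in\{1,N\}$ the admissible domains are the strictly convex ones. For all other values of $j$, condition $(G_k)$ is too weak.

\begin{theorem}\label{thm.G}
For every $N\ge3$ and every $1<j<N$ there is a bounded domain that satisfies $(G_j)$ and $(G_{N-j+1})$ and is not admissible.
\end{theorem}

Hence the sufficiency part of \cite[Theorem 1]{BR} does not hold for $1<j<N$ (statements in \cite{BR,BER,PRS} are numbered as in the arXiv versions). The argument in \cite{BR} bounds from below the concave envelopes of $g$ on $j$-dimensional sections. The solution lies below these envelopes, but it can be much smaller than all of them. Example \ref{ex.G} shows this in a domain of $\R^5$ defined by two polynomial inequalities.

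Next we turn to the behaviour as $t\to\infty$ when $g=g(x)$. In \cite[Theorem 1.2]{BER} the solution is shown to converge exponentially to $z$. The exponent obtained there is the principal eigenvalue of $\lambda_N$ in a strictly larger domain. The eigenvalue of $\Omega$ itself is reached when $\Omega$ is strictly convex with interior tangent balls and $u_0,z\in C^1(\ol\Omega)$. We determine the best exponent. Let $R=R(\Omega)$ be the \emph{circumradius} of $\Omega$, the radius of the smallest ball that contains it.

\begin{theorem}\label{thm.rate}
Let $\Omega$ be admissible and let $g$ be independent of $t$. Then the solutions to \eqref{par} and \eqref{ell} satisfy
\begin{equation}\label{rate}
\|u(\cdot,t)-z\|_\infty\le5\,\exp\Big(-\frac{\pi^2t}{4R^2}\Big)\,\|u_0-z\|_\infty,\qquad t\ge0.
\end{equation}
If $\Omega$ is also convex, the exponent is optimal for every $1\le j\le N$: given $\mu>\pi^2/(4R^2)$, there are data $g,u_0$ and a constant $c>0$ such that
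\begin{equation}\label{lower}
\|u(\cdot,t)-z\|_\infty\ge c\,e^{-\mu t},\qquad t\ge0.
\end{equation}
For $j\in\{1,N\}$ one can take $\mu=\pi^2/(4R^2)$ in \eqref{lower}.
\end{theorem}

The idea behind the lower bound is that a martingale can survive for a long time on the segments that join the circumcenter to the farthest points of $\ol\Omega$, by moving as a Walsh Brownian motion \cite{Wa}. For $1<j<N$ the difficulty is to find data for which the opponent cannot prevent this. The proofs use only the comparison principle.

The case $j=N$ also gives the value of the principal eigenvalue
\[
\mu_1(\Omega)=\sup\{\mu:\ \lambda_N(D^2\phi)+\mu\phi\le0\text{ in }\Omega\text{ for some lower semicontinuous }\phi>0\}.
\]
Birindelli, Galise and Ishii \cite{BGI2} computed it for balls and rectangles. For convex domains, Parini, Rossi and Salort \cite{PRS} proved $\mu_1(\Omega)\le\pi^2/\diam(\Omega)^2$, with equality when $\diam(\Omega)=2R$.

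\begin{corollary}\label{cor.eig}
Every bounded convex domain satisfies $\mu_1(\Omega)=\pi^2/(4R^2)$. Consequently:
\begin{enumerate}
\item Among convex domains of diameter $D$, the minimum of $\mu_1$ is $\frac{N+1}{2N}\frac{\pi^2}{D^2}$. It is attained by the regular simplex and, for $N=2$, by the Reuleaux triangle.
\item Among planar convex domains of perimeter $L$, the infimum of $\mu_1$ is $4\pi^2/L^2$. It is approached by thin rectangles and is not attained.
\end{enumerate}
\end{corollary}

This proves the three conjectures in \cite[Section 4]{PRS}. We leave open the optimal exponent in nonconvex admissible domains, which exist only for $1<j<N$. For those $j$ we also do not decide whether \eqref{lower} can always be achieved at the endpoint.

\medskip

The rest of the paper has two sections. Section \ref{sect.games} contains the proofs of Theorems \ref{thm.main} and \ref{thm.G}, and Section \ref{sect.asymp} those of Theorem \ref{thm.rate} and Corollary \ref{cor.eig}.

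\section{Existence and games}\label{sect.games}

\subsection{Preliminaries}

Differential inequalities are understood in the viscosity sense. We use the comparison principle in bounded open sets: an upper semicontinuous subsolution lies below a lower semicontinuous supersolution if it does so on the boundary (on the parabolic boundary, for \eqref{par}). See \cite{HL} and \cite[Theorem 8.2]{CIL}. We also use Perron's method and the stability of viscosity solutions \cite[Sections 4 and 6]{CIL}.

For a symmetric matrix $A$ we write $A(v,v)=\langle Av,v\rangle$. By the min-max formula, $\lambda_j(A)\le c$ if and only if $A(v,v)\le c|v|^2$ on some subspace of dimension $j$. Similarly, $\lambda_j(A)\ge c$ if and only if $A(v,v)\ge c|v|^2$ on some subspace of dimension $N-j+1$. Moreover,
\begin{equation}\label{weyl}
\lambda_j(-A)=-\lambda_{N-j+1}(A),\qquad
\lambda_1(B)\le\lambda_j(A+B)-\lambda_j(A)\le\lambda_N(B).
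\end{equation}
Thus the change $u\mapsto-u$ exchanges $j$ and $N-j+1$. Also, $\lambda_k(D^2w)\ge c$ implies both $\lambda_j(D^2w)\ge c$ and $\lambda_j(D^2(-w))\le-c$. By comparison, the function $\rho$ in $(P)$ is nonpositive.

The next notion is modelled on the local maximum sets of S\l odkowski \cite{Sl}. It describes the sets in which the player who selects the subspace can keep the token.

\begin{definition}
A relatively closed subset $X$ of an open set $O$ is an \emph{$l$-trap in $O$} if $\lambda_l(D^2\phi(x))\le0$ whenever $\phi\in C^2$ and $\phi|_X$ has a local maximum at $x$.
\end{definition}

In that case, a function that equals a constant on $X$ and a larger constant off $X$ is a supersolution of $\lambda_l(D^2w)=0$ in $O$.

\begin{lemma}\label{lem.trap}
Let $X$ be relatively closed in $O$ and let $V$ be a subspace of dimension $l-1$. Suppose that for each $x\in X$ there are vectors $e_1,\dots,e_n\notin V$ with sum zero such that $X$ contains a neighbourhood of $x$ in each set $x+[0,\infty)e_i+V$. Then $X$ is an $l$-trap.
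\end{lemma}

\begin{proof}
At a local maximum $x$ of $\phi|_X$, the differential $D\phi(x)$ vanishes on $V$ and is nonpositive at each $e_i$. Since $\sum e_i=0$, it vanishes at each $e_i$. Hence the form $D^2\phi(x)$ is nonpositive on $[0,\infty)e_1+V$, and by evenness on the $l$-dimensional space $\R e_1+V$.
\end{proof}

\begin{lemma}\label{lem.obstr}
Let $y\in\partial\Omega$ and $r>0$. If there are $k$-traps $X_n$ in $B_r(y)$ with $X_n\subset\Omega$ and $\dist(y,X_n)\to0$, then $\Omega$ is not admissible.
\end{lemma}

\begin{proof}
Suppose that $\rho$ is as in $(P)$. Then $w=\rho-|x-y|^2/2$ satisfies $\lambda_k(D^2w)\ge0$. In $\Omega\cap B_r(y)$ we compare $w$ with the supersolution that equals $-r^2/2$ on $\ol{X_n}$ and $0$ elsewhere. We get $w\le-r^2/2$ on $X_n$, which contradicts the continuity of $w$ at $y$, where $w(y)=0$.
\end{proof}

\subsection{Existence using barriers}

\begin{proof}[Proof of the equivalence of {\rm(a)--(d)} in Theorem \ref{thm.main}]
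(a)$\Rightarrow$(b). Take $w=\rho-|x-y|^2/2$.

(b)$\Rightarrow$(c). Choose $c>0$ with $w<-c$ on $\ol\Omega\cap\{r/2\le|x-y|\le r\}$, and extend $\max\{w,-c\}$ by $-c$ to a function $\tilde w$ on $\ol\Omega$. Given $\eta>0$, for large $M$ the function $g(y)-\eta+M\tilde w$ is a subsolution below $g$ on $\partial\Omega$, and $g(y)+\eta-M\tilde w$ is a supersolution above $g$. So the Perron solution tends to $g(y)$ at every $y\in\partial\Omega$. By comparison it is continuous.

(c)$\Rightarrow$(a). After a change of sign we may assume $j=k$. Let $z$ solve \eqref{ell} with $g=-|x|^2/2$, and take $\rho=z+|x|^2/2$.

(a)$\Rightarrow$(d). Assume first that the data are the restriction of some $h\in C_c^\infty(\R^{N+1})$, and put
\begin{equation}\label{A}
A=\sup|h_t|+\sup\|D^2h\|.
\end{equation}
By \eqref{weyl}, $\max\{h+A\rho,\,h-At\}$ is a subsolution and $\min\{h-A\rho,\,h+At\}$ is a supersolution. Both are continuous and equal $h$ on the parabolic boundary, so Perron's method gives a solution. General data are locally uniform limits of such data. By comparison the corresponding solutions converge locally uniformly in $\ol\Omega\times[0,\infty)$, and the limit solves \eqref{par}.

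(d)$\Rightarrow$(c). Extend $g\in C(\partial\Omega)$ to $u_0\in C(\ol\Omega)$ and solve \eqref{par}. We apply Lemma \ref{lem.contr} below, whose proof is independent of this section, to $u$ and $u(\cdot,\cdot+s)$. It gives
\[
\|u(\cdot,t+s)-u(\cdot,t)\|_\infty\le10\,e^{-\pi^2t/(4R^2)}\|u_0\|_\infty\qquad\text{for all }s,t\ge0.
\]
Hence $u(\cdot,t)$ converges uniformly as $t\to\infty$. By stability, the limit solves \eqref{ell}.
\end{proof}

\subsection{Convergence of the game values}

The token stops outside $\Omega$, so we need barriers that are defined across the boundary:
\begin{itemize}
\item[$(P^+)$] For every $y\in\partial\Omega$ there is $r>0$ with the following property, where $K=\ol\Omega\cap\ol{B_r(y)}$. For every $\eta>0$ there is a continuous function $w$ on an open neighbourhood of $K$ that satisfies $\lambda_k(D^2w)\ge1$ there, $w\le\eta$ on $K$ and $w(y)\ge-\eta$.
\end{itemize}

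\begin{proposition}\label{prop.game}
In every bounded domain, $(P^+)$ implies {\rm(e)}. Moreover, {\rm(e)} implies that the limit solves \eqref{par}, and hence implies {\rm(d)}.
\end{proposition}

\begin{proof}
We use half-relaxed limits, as in \cite{BS}. Let $\ul u(x,t)$ and $\ol u(x,t)$ be the lower and upper limits of $u^\eps(x',t')$ as $\eps\to0$ and $(x',t')\to(x,t)$ in $\R^{N+1}$.

Suppose that $\ul u-\phi$ has a strict local minimum at $(x,t)$, with $\phi$ smooth, and that either $(x,t)\in\Omega\times(0,\infty)$ or $\ul u(x,t)<h(x,t)$. Along a subsequence there are points $(x_\eps,t_\eps)\to(x,t)$ that minimize $u^\eps-\phi$ in a fixed neighbourhood up to an error $\eps^3$, with $u^\eps(x_\eps,t_\eps)\to\ul u(x,t)$. In both cases these points eventually lie in $\Omega\times(0,\infty)$, because $u^\eps=h$ elsewhere. Then \eqref{DPP} gives
\[
\phi(x_\eps,t_\eps)+\eps^3\ge\inf_{\dim S=j}\ \sup_{v\in S,\,|v|=1}
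\frac{\phi(x_\eps+\eps v,t_\eps-\frac{\eps^2}2)+\phi(x_\eps-\eps v,t_\eps-\frac{\eps^2}2)}2,
\]
and a Taylor expansion yields
\begin{equation}\label{cons}
\phi_t(x,t)\ge\lambda_j(D^2\phi(x,t)).
\end{equation}
The symmetric statement holds for $\ol u$. In particular a continuous uniform limit of $u^\eps$ solves \eqref{par}, which is the second assertion.

Now assume $(P^+)$ and fix $T>0$. The map $h\mapsto u^\eps$ is nonexpansive for the supremum norm, so by approximation we may assume $h\in C^\infty_c(\R^{N+1})$. With $A$ as in \eqref{A}, induction on the number of steps gives $|u^\eps-h|\le A(t+\eps^2/2)$ for $t\ge0$. Hence
\[
U=\min\{\ul u-h,\,0\}
\]
is lower semicontinuous, satisfies $U\ge-At$ for $t\ge0$, and vanishes when $x\notin\ol\Omega$. We claim that
\[
U_t-\lambda_j(D^2U)\ge-A\qquad\text{in }\R^N\times(0,\infty).
\]
Where $U<0$ this follows from \eqref{cons} and \eqref{weyl}. Where $U=0$, a function that touches $U$ from below has a local maximum, and the inequality is clear.

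Let $y\in\partial\Omega$ and take $r,\eta,w$ as in $(P^+)$. Let $O\supset K$ be a bounded open set such that $w$ is defined and at most $2\eta$ on $\ol O$. Put
\[
b(x)=M\Big(w(x)-2\eta-\frac{|x-y|^2}4\Big),\qquad M=\max\Big\{2A,\frac{4AT}{r^2}\Big\}.
\]
Then $\lambda_j(D^2b)\ge A$ and $b\le0$ in $O$. At a boundary point $x$ of $O\cap B_r(y)$, either $|x-y|=r$ and $b(x)\le-AT$, or $x\notin\ol\Omega$ and $U(x,\cdot)=0$. So $b\le U$ on the parabolic boundary of $(O\cap B_r(y))\times(0,T)$. Comparing the subsolution $b+At$ with the supersolution $U+At$, we obtain
\[
U(y,t)\ge b(y)\ge-3M\eta,\qquad 0<t<T.
\]
Since $M$ does not depend on $\eta$, and $T$ is arbitrary, $\ul u\ge h$ on the whole parabolic boundary of $\Omega\times(0,\infty)$. In the same way, using $-b$, we get $\ol u\le h$ there. By comparison $\ol u\le\ul u$ in $\ol\Omega\times[0,\infty)$. Thus the two limits coincide and are continuous, and the convergence is uniform on compact subsets.
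\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.main}]
It remains to see that $(P)$ implies $(P^+)$ when $\partial\Omega$ is locally a continuous graph. In that case, for $y\in\partial\Omega$ there are $r>0$ and a vector $e$ such that $K+\sigma e\subset\Omega$ for all small $\sigma>0$. The function $w=\rho(\cdot+\sigma e)$ is defined in $\Omega-\sigma e\supset K$. It is nonpositive, and $w(y)\to0$ as $\sigma\to0$.
\end{proof}

\begin{remark}\label{rem.slices}
Suppose that for each $\eta>0$ there are a subspace $E$ of dimension $N-k+1$ and an affine function $\ell$ with $\ell(y)\ge-\eta$ and $\ell+|x-y|^2/2<\eta$ on $K\cap(y+E)$. Then, for large $M$,
\[
w=\ell+\tfrac12|x-y|^2-M\dist(x-y,E)^2
\]
has the properties required in $(P^+)$. We note two cases.

(i) The proof in \cite{BER} applies $(F_l)$ with $\langle\nu,x-y\rangle\ge0$ in the slice. In this form $(F_{N-k+1})$ implies $(P^+)$ in any domain: use the radius $r/2$, take $\delta^2<2\eta$, and let $\ell=-r^2\langle\nu,x-y\rangle/\theta$.

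(ii) Let $\Omega$ be convex, with no $k$-dimensional disc in its boundary. Each $y\in\partial\Omega$ is in the relative interior of a face of dimension at most $k-1$. If $E$ meets the direction of that face only at $0$, then $y$ is an extreme point of $K\cap(y+E)$. The convex envelope of $-|x-y|^2/2$ on this set therefore vanishes at $y$, and $\ell$ exists. Conversely, a $k$-dimensional disc in the boundary of a convex domain is a limit of discs in $\Omega$, so Lemma \ref{lem.obstr} applies. This proves the description of admissible convex domains given in the introduction; compare \cite{BGI3}.

Finally, let $k=1$. If $\Omega$ is not convex, moving one endpoint of a segment along a path gives segments in $\Omega$ whose limit has an interior point on $\partial\Omega$. By Lemma \ref{lem.obstr}, $\Omega$ is not admissible.
\end{remark}

\subsection{The geometric conditions}

We first show that $(F_j)$ is not necessary.

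\begin{example}\label{ex.F}
Let $N=3$ and $j=2$, write $\zeta=x_1+ix_2$, and put
\[
\Omega=\{x\in B_{r_0}:\ x_3>\operatorname{Re}\zeta^3\}.
\]
For small $r_0$ this is a Lipschitz domain. At points of the sphere there are affine barriers. At a point $(\zeta_0,\operatorname{Re}\zeta_0^3)$ we take $w=\operatorname{Re}\zeta^3-x_3-|\zeta-\zeta_0|^4$. Its Hessian has the eigenvalue $0$ in the $x_3$ direction, and another eigenvalue that is at least $6|\zeta|-12|\zeta-\zeta_0|^2$. This is nonnegative near $\zeta_0$, so $w$ is a local barrier, and (a)--(e) hold.

On the other hand, $x_3-\operatorname{Re}\zeta^3$ is odd. So in every plane $E$, every small circle centered at $0$ contains two antipodal points of $\partial\Omega$. One of them satisfies $\langle\nu,x\rangle\le0$, whatever $\nu$ is. Hence $(F_2)$ fails at the origin.
\end{example}

Now we turn to $(G_k)$. If it fails at $y$, there are $r>0$, points $x_n\to y$ and $k$-dimensional subspaces $S_n\to S$ such that
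\begin{equation}\label{discs}
\Delta_n=(x_n+S_n)\cap B_r(y)\subset\Omega,\qquad\Delta=(y+S)\cap B_r(y)\subset\ol\Omega.
\end{equation}
To verify $(G_k)$ we will rule out such discs.

\begin{example}\label{ex.G}
Let $N=5$ and $j=2$. Write $x=(p,s,\tau)\in\R^3\times\R\times\R$ and put
\[
q=p_1^2-p_2^2+p_1^4,\qquad f=p_3-q,\qquad
\Omega=\{x\in B_{r_0}:\ (1-s^2)\tau>f(p)^2\},
\]
with $r_0$ small. The matrix $D^2q$ is indefinite everywhere, and the graph of $q$ contains no segment.

Suppose that $\Delta\subset\ol\Omega$ is a two-dimensional disc centered at $y\in\partial\Omega$. Clearly $|y|<r_0$, so $y$ lies on the graph $\tau=\Psi(f(p),s)$, where $\Psi(\zeta,s)=\zeta^2/(1-s^2)$. If $f=0$ at $y$, then $\tau=0$ at $y$ and $\tau\ge0$ on $\Delta$. So $\tau=f=0$ on $\Delta$, and the graph of $q$ contains a segment, which is false. If $f\ne0$ at $y$, then $D^2\Psi$ is positive definite and $\Psi_\zeta\neq0$. In the linear coordinates $(df,ds,dp_1,dp_2)$, the Hessian of $\Psi(f(p),s)$ is $D^2\Psi\oplus(-\Psi_\zeta D^2q)$, so it has three positive eigenvalues. But $\Delta$ is tangent to the graph and lies above it, which makes this Hessian nonpositive on a plane. This contradiction proves $(G_2)$.

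For small $\delta>0$ the set $X_\delta=\{f=0,\ \tau=\delta\}\cap B_{r_0}$ is contained in $\Omega$. If $\phi|_{X_\delta}$ has a local maximum, then at that point
\[
D^2\phi(v,v)+\phi_{p_3}\,D^2q\big((v_1,v_2),(v_1,v_2)\big)\le0
\]
for all tangent vectors $v$. Choose a tangent vector with $(v_1,v_2)\ne0$ for which the second term is nonnegative. Together with the $s$ direction it spans a plane on which $D^2\phi\le0$. So $X_\delta$ is a $2$-trap, and $\Omega$ is not admissible by Lemma \ref{lem.obstr}.
\end{example}

To cover all $N$ and $j$ we use traps that branch at smaller and smaller scales. The construction is inspired by Wermer's hulls without analytic discs \cite{We}.

\begin{proof}[Proof of Theorem \ref{thm.G}]
Here $2\le k\le N-1$. We write $x=(p,s,\xi)\in\R^2\times\R^{k-1}\times\R^{N-k-1}$, where the last factor may be trivial.

{\it Step 1. A planar set.} For $n\ge1$ let $\Gamma_n$ be the union of the graphs
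\[
p_2=4^{-n}+4^{-n-1}\sum_{i=1}^{n-1}\sigma_i2^{-i}\Big(|p_1|-\frac in\Big)_+,\qquad|p_1|\le1,
\]
over all choices of signs $\sigma_i=\pm1$. For $i\ge1$, the slopes over $i/n<|p_1|<(i+1)/n$ are odd multiples of $4^{-n-1}2^{-i}$, and over $|p_1|<1/n$ they vanish. Hence a segment in $\Gamma_n$ has horizontal extent at most $2/n$. By compactness, $\Gamma_n$ has an open neighbourhood
\[
D_n\subset(-2,2)\times\big(\tfrac12 4^{-n},\tfrac32 4^{-n}\big)
\]
that contains no segment of horizontal extent $3/n$. These neighbourhoods are pairwise disjoint. Put
\[
\Gamma=\big(\{0\}\times(0,\tfrac14]\big)\cup\bigcup_n\Gamma_n,\qquad D=\{|p_1|<p_2<1\}\cup\bigcup_nD_n.
\]
The set $\Gamma\subset D$ is connected and relatively closed in $\{p_2>0\}$. Moreover,
\begin{equation}\label{noseg}
\text{no sequence of segments in $D$ converges to a nondegenerate segment in $\{p_2=0\}$.}
\end{equation}
Indeed, passing to subsegments we may assume that the limit avoids the origin. Then each segment of the sequence eventually lies in a single $D_n$, with $n\to\infty$, which is impossible.

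We now shrink $D$ to a neighbourhood of $\Gamma$ that is the interior of a union of closed squares, locally finite in $\{p_2>0\}$. Property \eqref{noseg} is preserved. Every boundary point of $D\setminus\Gamma$ in $\{p_2>0\}$ lies on a segment in the complement, so it is regular for the Laplacian. Let $H$ be the Perron solution of $\Delta H=0$ in $D\setminus\Gamma$ with boundary values $1$ on $\Gamma$ and $0$ elsewhere, extended by $1$ on $\Gamma$. Then $0\le H\le1$, $H$ is continuous and superharmonic in $D$, and $H\to0$ at $\partial D\cap\{p_2>0\}$.

{\it Step 2. The domain.} For $p\in D$ define
\[
\Phi(p,s,\xi)=|p|^2+|s|^2+\frac{|\xi|^2}{p_2}-4H(p).
\]
We have $\Phi<0$ on the connected set $\Gamma\times\{|s|\le1\}\times\{0\}$. Let $\Omega$ be the component of $\{\Phi<0\}$ that contains this set. It is a bounded domain with $0\in\partial\Omega$.

At each branching of $\Gamma_n$, the slope of the incoming edge is the average of the slopes of the two outgoing edges. By Lemma \ref{lem.trap}, the sets $(\Gamma_n\times\R^{k-1}\times\{0\})\cap B_1$ are $k$-traps in $B_1$. They lie in $\Omega$ and approach the origin. So $\Omega$ is not admissible.

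{\it Step 3. Condition $(G_k)$.} Suppose that \eqref{discs} holds with $y=(p,s,\xi)\in\partial\Omega$. The case $p\in\partial D$, $p_2>0$ cannot occur, since $\liminf\Phi\ge|p|^2>0$ at such points.

If $p\in D$, then $\Phi(y)=0$ and $\Phi|_\Delta$ has a local maximum at $y$. Take a plane $S'\subset S$. If $S'$ contains a nonzero vector with vanishing $p$ component, then $\Phi$ is strictly convex along that vector. Otherwise $y+S'$ is a graph over the $p$ plane. Since $|\xi|^2/p_2$ is convex, $\Phi$ is then the sum of $|p|^2$ and a subharmonic function of $p$ on this graph. In neither case can $\Phi$ have a local maximum.

Finally, let $p_2=0$. On $\ol\Omega$ we have $p_2\ge0$ and $|\xi|^2\le4p_2$. Therefore $p_2=0$ and $\xi=0$ on $\Delta$, and by counting dimensions $S$ contains the $p_1$ direction. The discs $\Delta_n$ then contain segments whose projections contradict \eqref{noseg}. Thus $(G_k)$ holds, and so does $(G_l)$ for every $l\ge k$.
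\end{proof}

\section{Asymptotic behaviour}\label{sect.asymp}

\subsection{The upper bound}

Estimate \eqref{rate} is the case $v=z$ of the next lemma.

\begin{lemma}\label{lem.contr}
Let $\Omega$ be any bounded domain, and let $u,v\in C(\ol\Omega\times[0,\infty))$ be solutions of the equation in \eqref{par} that agree on $\partial\Omega\times[0,\infty)$. Then
\[
\|u(\cdot,t)-v(\cdot,t)\|_\infty\le\frac{\pi e}{2}\,e^{-\pi^2t/(4R^2)}\,\|u(\cdot,0)-v(\cdot,0)\|_\infty.
\]
\end{lemma}

\begin{proof}
Assume $\Omega\subset B_R$, and put $M=\|u(\cdot,0)-v(\cdot,0)\|_\infty$ and $\kappa=\pi/(2R)$. By \eqref{weyl}, if $\Phi$ is smooth and $\Phi_t\ge\lambda_N(D^2\Phi)$, then $v+\Phi$ is a supersolution.

For $R'>R$ and small $\eta>0$, the function $\Phi=(R'^2-|x|^2)/(2t+\eta)$ is at least $1$ on $\ol\Omega\times\{0\}$. It satisfies $\Phi_t\ge\lambda_N(D^2\Phi)$ wherever $\Phi\le1$. Hence $v+M\min\{1,\Phi\}$ is a supersolution, and it lies above $u$. Letting $\eta\to0$ and $R'\to R$, we get
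\[
u-v\le M\min\Big\{1,\frac{R^2-|x|^2}{2t}\Big\}.
\]
Now let $\varphi=\cos(\kappa|x|)$, the eigenfunction of the ball found in \cite{BGI2}. The eigenvalues of $D^2\varphi$ are $-\kappa^2\varphi$ and $-\kappa\sin(\kappa|x|)/|x|$. Since $\tan s\ge s$ on $[0,\pi/2)$,
\begin{equation}\label{eigball}
\lambda_N(D^2\varphi)=-\kappa^2\varphi\qquad\text{in }B_R.
\end{equation}
The product formula for the cosine shows that $(1-s^2)/\cos(\pi s/2)$ increases to $4/\pi$ on $[0,1)$. So at time $t_0=\kappa^{-2}$ we have $u-v\le\frac\pi2M\varphi$. By \eqref{eigball} and comparison, $u-v\le\frac\pi2Me^{1-\kappa^2t}\varphi$ for $t\ge t_0$. For $t\le t_0$ we use $u-v\le M\le Me^{1-\kappa^2t}$. Exchanging $u$ and $v$ ends the proof.
\end{proof}

\subsection{Optimality for the extreme eigenvalues}

From now on $\Omega$ is convex. The circumcenter lies in the convex hull of the points of $\ol\Omega$ at distance $R$ from it, since otherwise a small translation of the center would reduce the radius. The homothety of ratio $R'/R<1$ about a point of $\Omega$ maps $\ol\Omega$ into $\Omega$. Hence, for every $R'<R$ and after a translation, there are distinct unit vectors $v_0,\dots,v_m$ and weights $c_i>0$ such that
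\begin{equation}\label{star}
\sum_{i=0}^mc_iv_i=0,\qquad\Sigma_{R'}:=\bigcup_{i=0}^m[0,R'v_i]\subset\Omega.
\end{equation}
If $\Omega$ is strictly convex we can also take $R'=R$, and then only the tips $Rv_i$ lie on $\partial\Omega$.

\begin{lemma}\label{lem.star}
Let $\kappa=\pi/(2R')$. Let $W=\cos(\kappa|x|)$ on $\Sigma_{R'}$ and $W=0$ elsewhere. Then $W$ is upper semicontinuous and $\lambda_N(D^2W)+\kappa^2W\ge0$ in $\R^N$.
\end{lemma}

\begin{proof}
Let $\phi$ touch $W$ from above at $x$. If $W(x)=0$, then $\phi$ has a local minimum and $D^2\phi(x)\ge0$. If $x=sv_i$ with $0<s<R'$, then $D^2\phi(x)(v_i,v_i)\ge-\kappa^2W(x)$. If $x=0$, then $\langle D\phi(0),v_i\rangle\ge0$ for all $i$. By \eqref{star} all these numbers vanish, and so $D^2\phi(0)(v_i,v_i)\ge-\kappa^2$.
\end{proof}

\begin{proof}[Proof of \eqref{lower} for $j\in\{1,N\}$]
By a change of sign we may assume $j=N$. The domain is strictly convex, so we take $R'=R$. Let $g=0$, so that $z=0$. By Tietze's theorem there is a continuous $u_0\ge0$ that vanishes on $\partial\Omega$ and equals $W$ on $\Sigma_R$. By Lemma \ref{lem.star}, $e^{-\kappa^2t}W$ is a subsolution, and comparison gives $u(0,t)\ge e^{-\kappa^2t}$.
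\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.eig}]
By \eqref{eigball}, $\mu_1(\Omega)\ge\pi^2/(4R^2)$. Conversely, let $\mu$ and $\phi$ be as in the definition of $\mu_1(\Omega)$. Take $R'<R$ and a domain $\Omega'$ with $\Sigma_{R'}\subset\Omega'\subset\subset\Omega$. For small $\delta>0$ we have $\delta W\le\phi$ in $\ol{\Omega'}$. Parabolic comparison in $\Omega'$ gives $\delta e^{-\kappa^2t}\le e^{-\mu t}\phi(0)$ for all $t$. So $\mu\le\pi^2/(4R'^2)$, and we let $R'\to R$.

Statement (1) now follows from Jung's inequality $R^2\le\frac{N}{2(N+1)}D^2$. This is an equality for every set of diameter $D$ whose closure contains a regular simplex of edge $D$.

For (2), let $a,b\in\partial\Omega$ divide the boundary into two arcs of length $L/2$. Every $x\in\partial\Omega$ satisfies
\[
\Big|x-\frac{a+b}2\Big|\le\frac{|x-a|+|x-b|}2\le\frac L4.
\]
Equality throughout would force the simple arc through $x$ to be the segment $[a,b]$. The other arc, having the same length, would be this segment too. Hence $R<L/4$, while $R\to L/4$ along thin rectangles.
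\end{proof}

\subsection{Optimality for the intermediate eigenvalues}

Let $1<j<N$. After a change of sign we may assume
\begin{equation}\label{jd}
j\ge d:=N-j+1\ge2.
\end{equation}
We will replace the star in \eqref{star} by a nearby tree $\T$ with triple junctions, and extend $\T$ to a $j$-trap $X$. The boundary datum will vanish on $X$ and penalize the minimizing player for leaving it.

\begin{lemma}\label{lem.tree}
Let $e_0,\dots,e_m\in\R^N$, $m\ge1$, have sum zero. Let $\Pi_0:\R^N\to\R^2$ be a linear map such that the vectors $\Pi_0e_i$ are nonzero and point in distinct directions. Then there is a tree $\T\subset\R^N$, made of finitely many segments and of $m+1$ rays with directions $e_0,\dots,e_m$, such that:
\begin{enumerate}
\item $\Pi_0$ is injective on $\T$;
\item three edges meet at each vertex, they have outgoing direction vectors with sum zero, and they span a plane on which $\Pi_0$ is injective.
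\end{enumerate}
\end{lemma}

\begin{proof}
For $m=1$ take a line, with no vertices. For $m\ge2$, two cyclically consecutive projections make an angle less than $\pi$, say $\Pi_0e_0$ and $\Pi_0e_1$. The closed convex sector $C$ that they span contains no other $\Pi_0e_i$. Put $e=e_0+e_1$. By induction there is a tree for $e,e_2,\dots,e_m$. Let $q+[0,\infty)e$ be its ray with direction $e$.

The projection of the rest of that tree meets $\Pi_0q+C$ in a bounded set, because the other rays project to directions outside $C$. So for large $L$ it misses the sector $\Pi_0(q+Le)+C$. We cut the ray at $q+Le$ and attach there two rays with directions $e_0$ and $e_1$.
\end{proof}

We apply the lemma to $e_i=c_iv_i$ from \eqref{star}, with a generic $\Pi_0$. Fix a subspace $V\subset\ker\Pi_0$ of dimension $j-1\le N-2$. Let $\Pi$ be the orthogonal projection onto $V^\perp\cong\R^d$, and put
\[
X=\T+V.
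\]
By Lemma \ref{lem.trap}, $X$ is a $j$-trap in $\R^N$. The map $\Pi|_\T$ is injective and proper, so it is a homeomorphism onto the closed tree $\Gamma=\Pi(\T)$. All these properties are preserved when $\T$ is rescaled.

\begin{lemma}\label{lem.psi}
For every $M>0$ there is $\psi\in C(\ol\Omega)$ with $\psi=0$ on $X\cap\ol\Omega$, $\psi\ge M\dist(\cdot,X)^2$, and $\lambda_j(D^2\psi)\ge0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\mathcal B\subset\R^d$ be a closed ball that contains $\Pi(\ol\Omega)$, and write $\delta(p)=\dist(p,\Gamma)$, so that $\dist(x,X)=\delta(\Pi x)$. Near each point $q\in\Gamma$ the tree is a cone with vertex $q$, so $\delta^2$ is locally homogeneous of degree two about $q$. By compactness there is $\delta_0>0$ with the following property: if $p\in\mathcal B$ and $0<\delta(p)<\delta_0$, then $\delta^2$ is convex near $p$ along some line through $p$.

We use Walsh's approximation theorem \cite[Section 2.6]{AG}: a function that is harmonic near a compact set with connected complement is a uniform limit, on that set, of harmonic polynomials. For $p\notin\Gamma$ it applies to $(\Gamma\cap\mathcal B)\cup\{p\}$, since $\Gamma$ is a polygonal tree and $d\ge2$. It gives a harmonic polynomial that is negative on $\Gamma\cap\mathcal B$ and positive at $p$. By compactness there are harmonic polynomials $H_1,\dots,H_n$, all negative on $\Gamma\cap\mathcal B$, with $\max_iH_i>\delta_0^2$ on $\mathcal B\cap\{\delta\ge\delta_0\}$. Put
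\[
\psi_0=\max\big\{\min\{\delta,\delta_0\}^2,\,H_1,\dots,H_n\big\},\qquad\psi=M'\,\psi_0\circ\Pi.
\]
For large $M'$ the first two requirements hold.

Let $\phi$ touch $\psi$ from above at $x\in\Omega$, and put $p=\Pi x$. If $p\in\Gamma$, then $D^2\phi(x)\ge0$. Otherwise $\phi$ touches from above either $M'\delta^2\circ\Pi$, with $0<\delta(p)<\delta_0$, or some $M'H_i\circ\Pi$. In both cases there is a nonzero $e\in V^\perp$ such that $D^2\phi(x)\ge0$ on $V\oplus\R e$. This space has dimension $j\ge N-j+1$ by \eqref{jd}, so $\lambda_j(D^2\phi(x))\ge0$.
\end{proof}

\begin{proof}[Proof of \eqref{lower} for $1<j<N$]
We build a subsolution by taking the maximum of $\psi$ and of local pieces along $\T$, in the manner of Richberg \cite{Ri}.

{\it Step 1. A function on the tree.} Choose $R_1<R_2<\min\{R,2R_1\}$ such that $\kappa=\pi/(2R_1)$ satisfies $\kappa^2<\mu$. Take $R'=R_2$ in \eqref{star}, and let
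\[
F(x)=\cos(\kappa|x|)+\beta,\qquad\beta=-\tfrac12\cos(\kappa R_2)>0.
\]
Then $F$ is smooth, $F\le2$, and $F<0$ on $\partial B_{R_2}$. For $x\in\T$ let $L_x$ be the affine line or, at a vertex, the affine plane that contains $\T$ near $x$. Put
\[
K=\{x\in\T:\ |x|\le R_2,\ F(x)\ge0\}.
\]
We rescale $\T$ about the origin by a small factor. If the factor is small enough, then $K\subset\Omega\cap B_{R_2}$, $K$ contains a point $x_*$ with $F(x_*)>0$, and
\begin{equation}\label{strict}
D^2F(x)(e,e)+\mu F(x)>0\qquad\text{for all $x\in K$ and all unit vectors $e$ parallel to $L_x$.}
\end{equation}
Indeed, as the factor tends to zero, every accumulation point $(x,e)$ of such pairs has $x\in\Sigma_{R_2}$, $F(x)\ge0$, and either $x=0$ or $e=\pm x/|x|$. At such a point the left side of \eqref{strict} equals $(\mu-\kappa^2)F(x)+\kappa^2\beta\ge\kappa^2\beta$. We now fix $\T$, and with it $X$.

{\it Step 2. Local pieces.} Cover $K$ by finitely many balls $B_{r_\alpha}(x_\alpha)$ with $x_\alpha\in K$. Writing $L_\alpha=L_{x_\alpha}$, we take the radii so small that:
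\begin{itemize}
\item $\ol{B_{3r_\alpha}(x_\alpha)}\subset\Omega\cap B_{R_2}$, and $D^2F(e,e)+\mu F>0$ in this closed ball for all unit vectors $e$ parallel to $L_\alpha$;
\item every $\tau\in\T$ with $|\Pi\tau-\Pi x_\alpha|<3r_\alpha$ lies in $L_\alpha$.
\end{itemize}
Let $\theta_\alpha$ be smooth, with $0\le\theta_\alpha\le1$, equal to $0$ in $B_{r_\alpha}(x_\alpha)$ and to $1$ outside $B_{3r_\alpha/2}(x_\alpha)$. Fix $\gamma>0$ so small that each $F_\alpha=F-\gamma\theta_\alpha$ satisfies
\begin{equation}\label{Falpha}
D^2F_\alpha(e,e)+\mu F_\alpha|e|^2\ge0\qquad\text{in $B_{3r_\alpha}(x_\alpha)$, for $e$ parallel to $L_\alpha$.}
\end{equation}
The direction space $\vec L_\alpha$ of $L_\alpha$ meets $V$ only at $0$. With $Y_\alpha=(\vec L_\alpha+V)^\perp$, each $x\in\R^N$ has a unique decomposition
\[
x=\tau_\alpha(x)+s_\alpha(x)+y_\alpha(x)\in L_\alpha+V+Y_\alpha,
\]
whose terms are affine in $x$. Put $U_\alpha=B_{2r_\alpha}(x_\alpha)$ and define
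\[
w_\alpha(x,t)=a\,F_\alpha(\tau_\alpha(x))-|s_\alpha(x)|^2,\qquad a=a(t)=a_0e^{-\mu t},
\]
\[
\ul u(x,t)=\max\big(\{\psi(x)\}\cup\{w_\alpha(x,t):\ x\in U_\alpha\}\big).
\]
Here $\psi$ is given by Lemma \ref{lem.psi}. We will choose first $M\ge1$ large and then $a_0\le1$ small. The constants $C,C_0$ below do not depend on $M$, $a_0$ or $t$.

{\it Step 3. The pieces match.} Suppose that $x\in\ol{U_\alpha}$ and $w_\alpha(x,t)\ge\psi(x)$. Then
\[
\delta:=\dist(x,X)\le(2a/M)^{1/2},\qquad|s_\alpha(x)|\le(2a)^{1/2}.
\]
Let $\tau+s$, with $\tau\in\T$ and $s\in V$, be a point of $X$ nearest to $x$. If $x\in\ol{U_{\alpha'}}$, then $|\Pi\tau-\Pi x_{\alpha'}|\le\delta+2r_{\alpha'}<3r_{\alpha'}$ for small $a_0$. Thus $\tau\in L_{\alpha'}$, and so
\[
|\tau_{\alpha'}(x)-\tau|+|s_{\alpha'}(x)-s|\le C\delta.
\]
Taking $\alpha'=\alpha$ we find
\begin{equation}\label{close}
|s|+|x-\tau|+|x-\tau_\alpha(x)|\le C\sqrt a.
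\end{equation}
Hence, for every $\alpha'$ with $x\in\ol{U_{\alpha'}}$,
\begin{equation}\label{expand}
\big|w_{\alpha'}(x,t)-\big(aF_{\alpha'}(\tau)-|s|^2\big)\big|\le C(a\delta+\sqrt a\,\delta+\delta^2)\le\frac{C_0\,a}{\sqrt M}.
\end{equation}
We fix $M$ with $2C_0/\sqrt M<\gamma$.

Assume in addition that $x\in\partial U_\alpha$. For small $a_0$, \eqref{close} gives $\theta_\alpha(\tau)=1$ and $|\tau|<R_2$. Since $w_\alpha(x,t)\ge0$, \eqref{expand} then gives $F(\tau)>0$. So $\tau\in K$, and $\tau\in B_{r_{\alpha'}}(x_{\alpha'})$ for some $\alpha'$. It follows that $x\in U_{\alpha'}$ and $F_{\alpha'}(\tau)=F_\alpha(\tau)+\gamma$. By \eqref{expand}, $w_{\alpha'}(x,t)>w_\alpha(x,t)$.

We have shown that, at each point of $\partial U_\alpha$, the function $w_\alpha$ is strictly smaller than $\psi$ or than a piece that is used in a whole neighbourhood of that point. Therefore $\ul u$ is continuous. It equals $\psi$ near $\partial\Omega$.

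{\it Step 4. $\ul u$ is a subsolution.} Let $\phi$ touch $\ul u$ from above at $(x,t)$. If $\ul u(x,t)=\psi(x)$, then $\phi$ touches the stationary subsolution $\psi$ from above, and we are done. Otherwise $\phi$ touches some $w_\alpha$ from above, with $x\in U_\alpha$ and $w_\alpha(x,t)\ge\psi(x)\ge0$. Then $F_\alpha(\tau_\alpha(x))\ge0$, and $\tau_\alpha(x)\in B_{3r_\alpha}(x_\alpha)$ by \eqref{close}.

The orthogonal sum $\vec L_\alpha\oplus Y_\alpha$ has dimension $N-j+1$. For a unit vector $v=e+y$ in it, \eqref{Falpha} gives
\[
D^2w_\alpha(v,v)=a\,D^2F_\alpha(e,e)\ge-\mu aF_\alpha|e|^2\ge-\mu aF_\alpha=\partial_tw_\alpha,
\]
where $F_\alpha$ and its derivatives are evaluated at $\tau_\alpha(x)$. Hence $\lambda_j(D^2\phi)\ge\lambda_j(D^2w_\alpha)\ge\partial_tw_\alpha=\phi_t$ at $(x,t)$.

{\it Step 5. Conclusion.} Take $g=\psi|_{\partial\Omega}$ and $u_0=\ul u(\cdot,0)$. Since $X$ is a $j$-trap and $g=0$ on $X\cap\partial\Omega$, we can compare $z$ with the function that equals $0$ on $X$ and $1+\max g$ elsewhere. This gives $z(x_*)\le0$. On the other hand, $x_*\in B_{r_\alpha}(x_\alpha)\cap L_\alpha$ for some $\alpha$, so by comparison
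\[
u(x_*,t)-z(x_*)\ge\ul u(x_*,t)\ge w_\alpha(x_*,t)=a_0F(x_*)\,e^{-\mu t}.
\]
This is \eqref{lower}, and the proof of Theorem \ref{thm.rate} is complete.
\end{proof}

\end{document}
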